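# Multi-product splitting with several unbounded operators: stability at every order and two order barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Quan, Yang and Zhu proved that multi-product expansion (MPE) splittings with negative weights are stable and convergent for $u_t=\Delta u+f(u)$. Their argument allows only one unbounded operator. We allow any number of noncommuting unbounded operators.

- For smooth splittings of a uniformly parabolic equation, every MPE method is stable in every $L^p$. On graded meshes it attains its full order for merely bounded data.
- For arbitrary self-adjoint or sectorial operators, there are unconditionally contractive MPE methods of every order.
- Every MPE method of order at least three is unstable for some symmetric hyperbolic system, and in the maximum norm for some pair of symmetric Markov semigroups.

We also lower the regularity needed in the original convergence theorem.

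## 1. Setting and results

### 1.1 The methods

Consider
$$u'=L_1u+\dots+L_mu+f(u),\qquad L=L_1+\dots+L_m. \tag{1}$$
Let $\Phi_j(t)=e^{tL_j}$ for $j\ge1$, and let $\Phi_0(t)$ be the flow of $f$.

A *word* $w$ is a finite sequence of letters $j_\nu\in\{0,\dots,m\}$ with times $s_\nu>0$, such that the times of each letter $j\geq 1$ add up to $1$. Put
$$\Phi_w(\tau)=\Phi_{j_\ell}(s_\ell\tau)\circ\dots\circ\Phi_{j_1}(s_1\tau).$$
Let $W(\tau)$ be the same product with the factors $\Phi_0$ deleted. An *MPE method* and its *linear part* are the finite sums
$$\mathcal M(\tau)=\sum_i c_i\Phi_{w_i}(\tau),\qquad R(\tau)=\sum_ic_iW_i(\tau),\qquad c_i\in\mathbb R,\quad \sum_ic_i=1 .$$
For $m=1$ this is the class studied in [1]. We write $\tilde c=\sum|c_i|$ and $c_-=\sum_{c_i<0}|c_i|$. The largest total time of the letter $0$ in one word is denoted $s_*$.

The method has *order $k$* if the corresponding combination of the products $e^{s_1x_{j_1}}\cdots e^{s_\ell x_{j_\ell}}$ in free noncommuting variables agrees with $e^{x_0+\dots+x_m}$ through degree $k$. Reversing all products does not change this condition.

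The main examples come from the Strang formula
$$S(h)=e^{hL_1/2}\cdots e^{hL_m/2}\,e^{hL_m/2}\cdots e^{hL_1/2},\qquad P_n=S(\tau/n)^n .$$
If $f\neq0$, insert $\Phi_0(h)$ in the middle. Richardson extrapolation with step numbers $n_0<\dots<n_r$ is
$$R=\sum_{i=0}^rc_iP_{n_i},\qquad c_i=\prod_{j\ne i}\frac{n_i^2}{n_i^2-n_j^2}. \tag{2}$$
It has order $2r+2$ [9].

### 1.2 Previous results

Order at least three forces a negative weight (Sheng, Suzuki [5]), so the triangle inequality does not give stability. Hundsdorfer and Verwer [6] remarked that it is not precisely known for which problems such a scheme is stable or unstable. The best results I know are the following.

**One unbounded operator.** Duan, Quan, Yang and Zhu [1] treat $m=1$ and $L=\Delta$ on $\mathbb T^d$, with $d\le3$ and $f$ globally Lipschitz. They prove that every MPE method is stable in $L^p$ for $1\le p\le\infty$. They prove convergence of order $k$ for $f\in C^{2k}$ and $u^0\in H^{k+\lceil d/2\rceil}$, with slightly more regularity if $p=\infty$.

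Earlier, De Leo, Rial and Sánchez de la Vega [2] treated extrapolated Lie–Trotter methods of all orders, for one generator on a Hilbert space and a locally Lipschitz nonlinearity. Descombes [3] treated the extrapolated Strang formula for reaction–diffusion systems.

The stability proofs in [1, 2] rest on the identity $R(\tau)=e^{\tau L}$. This identity fails for noncommuting $L_1,L_2$.

**Two unbounded operators.** Dia and Schatzman [4] used commutator estimates to prove $L^2$ stability of fourth-order extrapolated dimension splitting for two-dimensional parabolic equations with smooth coefficients.

Other routes to high order use different methods. One can extrapolate only at the final time [18], or add commutator corrections, as in the recent work [8]. The convergence theorem in [8] assumes that one of the two operators is bounded.

### 1.3 New results

**Hypothesis (H).** On $\mathbb T^d$, with $d\ge1$,
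$$L_j=\tfrac12\operatorname{tr}(\sigma_j\sigma_j^{\mathsf T}\nabla^2)+b_j\cdot\nabla .$$
The matrices $\sigma_j(x)$ and vectors $b_j(x)$ are real and smooth, and $a(x)=\sum_j\sigma_j\sigma_j^{\mathsf T}$ is positive definite.

Each $L_j$ may be degenerate or of first order. Thus (H) covers dimension splitting, domain decomposition splitting and advection–diffusion splitting.

We use meshes $0=t_0<\dots<t_N\le T$ whose steps $\tau_n=t_n-t_{n-1}$ satisfy $\tau_{n+1}\le\rho\tau_n$ for a fixed $\rho\geq1$. Put $\bar\tau=\max\tau_n$ and $u^n=\mathcal M(\tau_n)u^{n-1}$. Constants depend on the mesh only through $\rho$ and $T$.

**Theorem 1 (every method, every $p$).** Assume (H). For every MPE method, $1\le p\le\infty$ and $0\le l<n\le N$,
$$\big\|R(\tau_n)\cdots R(\tau_{l+1})-e^{(t_n-t_l)L}\big\|_{L^p\to L^p}\le C\bar\tau^{1/2}. \tag{3}$$
If $f:\mathbb R\to\mathbb R$ is Lipschitz and $v^n=\mathcal M(\tau_n)v^{n-1}+\delta^n$, then
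$$\|u^n-v^n\|_p\le C\Big(\|u^0-v^0\|_p+\sum_{i\le n}\|\delta^i\|_p\Big). \tag{4}$$
No smallness of $\bar\tau$ is required.

**Theorem 2 (convergence).** Assume (H), and let the method have order $k\ge1$. Let $u$ be a bounded mild solution of (1) on $[0,T]$ with $u(0)=u^0$. No growth condition is imposed on $f$. In each case below, for small $\bar\tau$ the numerical solution exists and $\mathrm{err}=\max_n\|u^n-u(t_n)\|_\infty$ obeys the stated bound.

- **(a)** If $f\in C^\infty$ and $u^0\in L^\infty$, then $\mathrm{err}\le C\sum_n\tau_n^{k+1}t_n^{-k-1/2}$. In particular, $\mathrm{err}\le CN^{-k}$ on the mesh $t_n=T(n/N)^\gamma$ with $\gamma>2k$.
- **(b)** If $f$ and $u^0$ are smooth, then $\mathrm{err}\le C\bar\tau^k$.
- **(c)** If $m=1$, $L=\Delta$, $f\in C^{2k}$ and $u^0\in C^{k-1,\delta}$ for some $\delta\in(0,1)$, then $\mathrm{err}\le C\bar\tau^k$.

Part (c) applies to $u^0\in H^s$ for every $s>k-1+d/2$. It therefore contains the convergence theorem of [1], and in the maximum norm it saves a full derivative.

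The next two theorems assume nothing about commutators, smoothness or the relation between the domains of the $L_j$.

**Theorem 3 (self-adjoint operators).** Let $L_1,\dots,L_m\le0$ be self-adjoint on a Hilbert space. For every $r$, the Romberg method, namely (2) with $n_i=2^i$, satisfies $\|R(\tau)\|\le1$ for all $\tau>0$.

The case $r=1$ is the classical scheme $\frac43S(\tau/2)^2-\frac13S(\tau)$. The theorem covers measurable coefficients and homogeneous Dirichlet or Neumann conditions on arbitrary domains. It also covers symmetric nonpositive spatial discretizations, uniformly in the mesh size.

**Theorem 4 (sectorial operators and $L^p$).** Let $-L_1,\dots,-L_m$ be m-sectorial on a complex Hilbert space $H$, with vertex $0$ and semi-angle $\alpha<\pi/2$. Take either

- $X=H$ and $p=2$, or
- $X=L^p(\mu)$ with $1<p<\infty$, provided $H=L^2(\mu)$, $\mu$ is $\sigma$-finite, and every $e^{tL_j}$ is contractive in $L^1$ and $L^\infty$.

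Put
$$\Lambda=2(1+\tan\alpha)^2,\qquad \varepsilon_p=\frac{1}{1000\,m^2\Lambda^8}\tan^2\frac{\pi}{2\max(p,p')} .$$
Let $R=cP_n+\sum c_iW_i$ be the linear part of an MPE method, with $c>0$. Suppose that each product with negative weight contains at most $2n$ exponentials of each $L_j$. If $c_-\le c\,\varepsilon_p/2$, then $\|R(\tau)\|_{X\to X}\le1$ for all $\tau>0$.

For every $r\ge1$, these conditions hold for the method (2) of order $2r+2$ with step numbers $1,2,4,\dots,2^{r-1},Q2^{r-1}$. Here $Q$ is any integer with $Q\ge(1+5/\varepsilon_p)^{1/2}$.

In Theorems 3 and 4, if $f$ is $\kappa$-Lipschitz on the space, Lemma 1 below gives
$$\|\mathcal M(\tau)u-\mathcal M(\tau)v\|\le e^{\tilde c\kappa s_*\tau}\|u-v\|\qquad(\tau>0). \tag{5}$$
This is the one-step stability estimate of [1], now for $m$ unbounded operators.

The ranges $\alpha<\pi/2$ and $1<p<\infty$ in Theorem 4 are both sharp.

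**Theorem 5 (order barriers).** Let $m=2$ and $f=0$, and take any MPE method of order at least three.

- **(a)** There are real symmetric $2\times2$ matrices $M_1,M_2$ and $\eta>0$ with the following property. For $L_1=-M_1\partial_x$ and $L_2=-M_2\partial_y$ on $L^2(\mathbb T^2;\mathbb C^2)$, we have $\|R(\tau)^n\|\ge(1+\eta)^n$ for all $n$ and all small $\tau$.
- **(b)** There are two symmetric Markov semigroups on a countable set, and $\hat c>1$, such that $\|R(1/n)^n\|\ge\frac12\hat c^{\,n}$ for all $n$, both on $\ell^1$ and on $\ell^\infty$.

The Strang formula is contractive in both situations. So for general contraction semigroups the Sheng–Suzuki order barrier is a barrier for stability itself, whatever the signs of the weights.

Theorems 3 and 4 concern stability only. The order attained on a given problem depends on its regularity. The constant $\varepsilon_p$ is not optimized.

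## 2. Removing the nonlinearity

The following is the argument of [1, 2].

**Lemma 1.** Suppose that $\|e^{tL_j}\|\le e^{\omega t}$ on a Banach space on which $f$ is $\kappa$-Lipschitz. Then $\mathcal M(\tau)-R(\tau)$ has Lipschitz constant at most $\tilde c\,e^{m\omega\tau}(e^{\kappa s_*\tau}-1)$.

*Proof.* Fix a word. Let $g_\nu$ be the value after $\nu$ stages, starting from $v$. Let $W_{>\nu}$ be the product of the linear factors after stage $\nu$. Telescoping gives
$$\Phi_w(\tau)v-W(\tau)v=\tau\sum_{\nu:\,j_\nu=0}\int_0^{s_\nu}W_{>\nu}\,f\big(\Phi_0(s\tau)g_{\nu-1}\big)\,ds. \tag{6}$$
As a function of $v$, the integrand has Lipschitz constant at most $\kappa e^{m\omega\tau}e^{\kappa s'\tau}$, where $s'\tau$ is the reaction time elapsed so far. Integrate in $s'$ and sum over the words. ∎

If $\omega=0$ and $\|R(\tau)\|\le1$, then (5) follows from $1+\tilde c(e^x-1)\le e^{\tilde cx}$.

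## 3. Proof of Theorem 1

We use two standard facts.

**(F1)** One has $e^{tL_j}v=\mathbb E[v\circ\varphi_t]$, where $\varphi_t$ is a stochastic flow of diffeomorphisms. The $C^q$ norms of $\varphi_t^{\pm1}$ have moments of all orders, uniformly for $t\le T$ [10, Ch. 4]. Hence $e^{tL_j}$ is contractive in $L^\infty$ and uniformly bounded in each $W^{q,p}$, $1\le p\le\infty$. For smooth $v$, the function $e^{tL_j}v$ is smooth in $(t,x)$ up to $t=0$. The same holds for $L$.

**(F2)** Since $L$ is uniformly elliptic, $\|e^{tL}\|_{L^p\to W^{q,p}}\le C_qt^{-q/2}$ for $0<t\le T$ [11, Ch. 9].

The formal adjoint is $L_j^*=\tilde L_j+\gamma_j$. Here $\gamma_j$ is a smooth function, and $\tilde L_j$ has the form in (H) with the same $\sigma_j$. By the Feynman–Kac formula,
$$\|e^{tL_j^*}-e^{t\tilde L_j}\|_{\infty\to\infty}\le e^{\omega t}-1,\qquad \omega=\textstyle\sum_j\|\gamma_j\|_\infty, \tag{7}$$
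and likewise for $L$. By duality and interpolation, $\|e^{tL_j}\|_{p\to p}\le e^{\omega t}$ for all $p$.

Put $E(\tau)=R(\tau)-e^{\tau L}$. Since $\sum c_i=1$, it suffices to prove the next two lemmas when $R$ is a single product $W$.

**Lemma 2.** $\|E(\tau)\|_{p\to p}\le C\sqrt\tau$ for $0<\tau\le T$ and $1\le p\le\infty$.

*Proof.* We show that the rescaled kernels of $W(\tau)$ and $e^{\tau L}$ are close in total variation to the same Gaussian. The tool is localized Malliavin integration by parts, as in [17].

Fix $x$ and put $\epsilon=\sqrt\tau$. Each of the two operators acts at $x$ as $v\mapsto\mathbb E\,v(x+\epsilon Y_m)$, where
$$dY_s=\sigma(s,x+\epsilon Y_s)\,dB_s+\epsilon\, b(s,x+\epsilon Y_s)\,ds,\qquad Y_0=0,\quad 0\le s\le m .$$
For $W$, the pair $(\sigma,b)$ is piecewise constant in $s$ and equals each $(\sigma_j,b_j)$ for total time $1$. For $e^{\tau L}$, take $\sigma=m^{-1/2}(\sigma_1|\cdots|\sigma_m)$ and $b=m^{-1}\sum b_j$. In both cases
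$$G=\int_0^m\sigma(s,x)\,dB_s\quad\text{has law }\mathcal N(0,a(x)).$$

Write $Y_m=G+\epsilon Z$, so that
$$Z=\int_0^m\frac{\sigma(s,x+\epsilon Y_s)-\sigma(s,x)}{\epsilon}\,dB_s+\int_0^mb(s,x+\epsilon Y_s)\,ds .$$
As functions of $Y_s$, the coefficients in these two equations are bounded at $0$ and have bounded derivatives of every positive order, uniformly in $\epsilon$ and $x$. The standard estimates for stochastic differential equations [12, §2.2] therefore bound $Z$ uniformly in the Malliavin–Sobolev space $\mathbb D^{2,4}$.

Let $D_i$ be the Malliavin derivative in the deterministic direction $h_i(s)=\sigma(s,x)^{\mathsf T}a(x)^{-1}e_i$. Then $D_iG=e_i$. Let $J$ be the matrix with columns $D_iZ$.

Choose a smooth cutoff $0\le\chi_0\le1$ on matrices, equal to $1$ for norm at most $1/4$ and to $0$ for norm at least $1/2$. Put $\chi=\chi_0(\epsilon J)$. For $0\le\theta\le\epsilon$, the vector $U=\chi\,(I+\theta J)^{-1}Z$ is uniformly bounded in $\mathbb D^{1,2}$. For $\phi\in C_b^1(\mathbb R^d)$, Gaussian integration by parts gives
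$$\frac{d}{d\theta}\mathbb E[\chi\,\phi(G+\theta Z)]=\sum_i\mathbb E\big[U_i\,D_i(\phi(G+\theta Z))\big]=\sum_i\mathbb E\Big[\phi(G+\theta Z)\Big(U_i\int_0^mh_i\cdot dB-D_iU_i\Big)\Big].$$
The right side has modulus at most $C\|\phi\|_\infty$. Markov's inequality gives $\mathbb E(1-\chi)\le C\epsilon$. Hence
$$|\mathbb E\phi(Y_m)-\mathbb E\phi(G)|\le C\epsilon\|\phi\|_\infty .$$

Taking $\phi(y)=v(x+\epsilon y)$ proves the case $p=\infty$ for smooth $v$. Mollification and $L^1$ continuity extend it to $L^\infty$. Apply this case to the reversed product of the $e^{t\tilde L_j}$. By (7) and duality we obtain the case $p=1$. Interpolation gives the rest. ∎

**Lemma 3.** For smooth $v$, the function $\tau^{-2}E(\tau)v$ is smooth on $[0,T]\times\mathbb T^d$, and
$$\|\partial_\tau^q(\tau^{-2}E(\tau)v)\|_p\le C_q\|v\|_{W^{2q+3,p}}\qquad(q\ge0).$$

*Proof.* Write $W(t)=X_\ell\cdots X_1$ with $X_\nu=e^{s_\nu tL_{j_\nu}}$. Since $\sum_\nu s_\nu L_{j_\nu}=L$,
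$$W'-LW=\sum_\nu s_\nu[X_\ell\cdots X_{\nu+1},L_{j_\nu}]\,X_\nu\cdots X_1 .$$
Expand by the Leibniz rule, and use
$$[e^{tL_i},L_j]=t\int_0^1e^{(1-r)tL_i}[L_i,L_j]e^{rtL_i}\,dr,$$
$$W(\tau)-e^{\tau L}=\tau\int_0^1e^{(1-s)\tau L}(W'-LW)(s\tau)\,ds .$$
So $\tau^{-2}(W(\tau)-e^{\tau L})$ is a finite sum of integrals over $[0,1]^2$, with bounded weights independent of $\tau$. Each integrand is a product of one commutator $[L_i,L_j]$ and of semigroups at times proportional to $\tau$.

The commutator has order at most three, because the operators are scalar. Each $\tau$-derivative inserts one operator of order at most two. Now apply (F1). ∎

*Proof of Theorem 1.* For $i>l$ we claim that
$$\|E(\tau_i)e^{(t_{i-1}-t_l)L}\|_{p\to p}\le C\tau_i^2(t_i-t_l)^{-3/2}. \tag{8}$$
For $i=l+1$ this is Lemma 2. For $i>l+1$ it follows from Lemma 3, (F2) and $t_i-t_l\le(1+\rho)(t_{i-1}-t_l)$.

Put $U_{n,l}=R(\tau_n)\cdots R(\tau_{l+1})$, with $U_{n,n}=I$. As in operator-norm proofs of the Trotter formula [15], we telescope:
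$$U_{n,l}-e^{(t_n-t_l)L}=\sum_{i=l+1}^nU_{n,i}\,E(\tau_i)\,e^{(t_{i-1}-t_l)L}. \tag{9}$$
Let $K=\max_{l\le n}e^{-\lambda(t_n-t_l)}\|U_{n,l}\|$. The right side of (8) is at most $C\tau_i(t_i-t_l)^{-1/2}$, so
$$K\le C+CK\int_0^\infty s^{-1/2}e^{-\lambda s}\,ds .$$
Choosing $\lambda$ large shows that $\|U_{n,l}\|\le C$. Next,
$$\sum_{i>l}\tau_i^2(t_i-t_l)^{-3/2}\le\int_0^\infty\min(\bar\tau,s)\,s^{-3/2}\,ds=4\bar\tau^{1/2}, \tag{10}$$
because the integrand is decreasing. Thus (9) gives (3).

Finally, let $\mathcal N_i=\mathcal M(\tau_i)-R(\tau_i)$. Then
$$u^n-v^n=U_{n,0}(u^0-v^0)+\sum_{i\le n}U_{n,i}\big(\mathcal N_i(u^{i-1})-\mathcal N_i(v^{i-1})-\delta^i\big).$$
By Lemma 1, $\mathcal N_i$ is $C\tau_i$-Lipschitz. The discrete Gronwall lemma gives (4). ∎

## 4. Proof of Theorem 2

**Reduction to compactly supported $f$.** Let $M=\sup|u|$. Cut off $f$ outside $[-M-2,M+2]$, and suppose that the bounds are proved for the modified $f$. By (10), all three bounds are $O(\bar\tau^{1/2})$. So $\|u^n\|_\infty\le M+1$ for small $\bar\tau$.

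Linear stages do not increase the maximum norm. The reaction stages of one step increase it by $O(\bar\tau)$. Hence all stages stay in $[-M-2,M+2]$, and the modification is never used.

**The local error.** By (4), it suffices to sum the local errors. Fix $n$, and put $t=t_{n-1}$ and $v=u(t)$. For $0\le\tau\le\tau_n$, Duhamel's formula gives
$$u(t+\tau)-e^{\tau L}v=\tau\int_0^1e^{(1-s)\tau L}f(u(t+s\tau))\,ds. \tag{11}$$
Therefore
$$e(\tau):=\mathcal M(\tau)v-u(t+\tau)=E(\tau)v+\tau\,\Gamma(\tau), \tag{12}$$
where $\Gamma$ is a fixed linear combination of the integrals in (6) and (11).

Suppose that $f$ and $v$ are smooth. Then $e$ is smooth by (F1). Let $\mathcal D_j$ be the Lie derivative along the $j$th flow. By the chain rule, the Taylor series of $\Phi_w(\tau)v$ and $u(t+\tau)$ are
$$\big(e^{s_1\tau\mathcal D_{j_1}}\cdots e^{s_\ell\tau\mathcal D_{j_\ell}}\mathrm{Id}\big)(v)\quad\text{and}\quad\big(e^{\tau(\mathcal D_0+\dots+\mathcal D_m)}\mathrm{Id}\big)(v).$$
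So the order conditions give
$$\partial_\tau^qe(0)=0\qquad(0\le q\le k). \tag{13}$$

**Parts (a) and (b).** Interior parabolic regularity [11] gives $\|u(t')\|_{C^q}\le C_q(t')^{-q/2}$ for $t'>0$. In case (b), all these norms are bounded on $[0,T]$. Set $\theta=t$ in case (a) with $n\ge2$, and $\theta=T$ in case (b). Then $\tau_n\le\rho\theta$.

Call a family $g(\tau,x)$ *regular* if
$$\|\partial_\tau^q\partial_x^\beta g\|_\infty\le C_{q\beta}\,\theta^{-q-|\beta|/2}\quad\text{for all }q,\beta.$$
The families $v$ and $u(t+s\tau)$ are regular, the second by equation (1). By the chain rule, $f$ and $\Phi_0(s\tau)$ preserve regularity. So do $e^{s\tau L_j}$ and $e^{s\tau L}$, by (F1) and the formula $\partial_\tau(e^{s\tau L_j}g)=e^{s\tau L_j}(\partial_\tau+sL_j)g$.

Hence $\Gamma$ is regular, and $\|\partial_\tau^{k+1}(\tau\Gamma)\|_\infty\le C\theta^{-k}$. Lemma 3 gives
$$\|\partial_\tau^{k+1}E(\tau)v\|_\infty\le C\big(\theta^{-k-1/2}+\tau\theta^{-k-3/2}+\tau^2\theta^{-k-5/2}\big)\le C\theta^{-k-1/2}.$$
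By (13) and Taylor's theorem, $\|e(\tau_n)\|_\infty\le C\tau_n^{k+1}\theta^{-k-1/2}$. This proves (b).

In case (a), we have $t_n\le(1+\rho)\theta$ for $n\geq2$. For $n=1$, Lemma 2 and (12) give $\|e(\tau_1)\|_\infty\le C\tau_1^{1/2}$. This proves the first bound in (a). The graded mesh has bounded step ratios and satisfies $\tau_n\le\gamma t_n/n$. So the bound is at most
$$CN^{-\gamma/2}\sum_{n\le N}n^{\gamma/2-k-1}\le CN^{-k}.$$

**Part (c).** The constants below depend on $f$ and $u^0$ only through $\|f\|_{C^{2k}}$ and $\|u^0\|_{C^{k-1,\delta}}$. By mollification we may therefore assume that both are smooth. Duhamel's formula gives
$$\|u(t')\|_{C^q}\le\|e^{t'\Delta}u^0\|_{C^q}+C\int_0^{t'}(t'-s)^{-1/2}\|f(u(s))\|_{C^{q-1}}\,ds .$$
By induction on $q$,
$$\|u(t')\|_{C^{k-1}}\le C,\qquad\|u(t')\|_{C^k}\le C(t')^{-(1-\delta)/2}.$$
For $n=1$, set $r=k-1$ and $\theta=1$. For $n\ge2$, set $r=k$ and $\theta=(t/T)^{(1-\delta)/k}$. In both cases $\|u(t')\|_{C^q}\le C\theta^{-q/2}$ for $q\le r$ and $t'\in[t,T]$.

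For $a\in[0,1]$, let $\mathcal H_a=\partial_\tau-a\Delta$. Call $g$ *$a$-regular* if
$$\|\mathcal H_a^q\partial_x^\beta g\|_\infty\le C\theta^{-q-|\beta|/2}\quad\text{whenever }q+|\beta|\le r.$$
This class has two closure properties.

First, $\mathcal H_{a+s}e^{s\tau\Delta}g=e^{s\tau\Delta}\mathcal H_ag$. So $e^{s\tau\Delta}$ maps $a$-regular families to $(a+s)$-regular families.

Second, we have
$$\mathcal H_a(gh)=g\mathcal H_ah+h\mathcal H_ag-2a\nabla g\cdot\nabla h,$$
$$\mathcal H_aF(\tau,g)=F_\tau+F_g\mathcal H_ag-aF_{gg}|\nabla g|^2 .$$
By induction, $\mathcal H_a^q\partial_x^\beta F(\tau,g)$ is a sum of terms of the following form: a derivative of $F$ of order at most $2q+|\beta|$, multiplied by factors $\mathcal H_a^{q_i}\partial_x^{\beta_i}g$ with
$$q_i+|\beta_i|\le q+|\beta|,\qquad\sum_i(2q_i+|\beta_i|)\le2q+|\beta| .$$
So $f$ and $\Phi_0(s\tau)$ preserve $a$-regularity.

The constant family $v$ is $0$-regular. The family $u(t+s\tau)$ is $s$-regular, by induction on $q$ from $\mathcal H_su(t+s\tau)=sf(u(t+s\tau))$. Every integrand in (6) and (11) is therefore $1$-regular, and so is $\Gamma$.

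Here $E(\tau)=0$, so (12) and (13) give $\mathcal H_1^q\Gamma(0)=0$ for $q<r$. Applying the maximum principle for $\mathcal H_1$ a total of $r$ times gives $\|\Gamma(\tau)\|_\infty\le C(\tau/\theta)^r$.

Thus the first local error is at most $C\tau_1^k$, and the others are at most $C\tau_n^{k+1}t_n^{\delta-1}$. Their sum is $O(\bar\tau^k)$. ∎

## 5. Proof of Theorem 3

We compare the quadratic forms $I-P_n$. Ribot and Schatzman [7] used comparisons of this kind for extrapolations of a different scheme.

**Lemma 4.** If $L_j=L_j^*\le0$ and $\lambda\ge1$, then $I-S(\lambda h)\le\lambda\,(I-S(h))$.

*Proof.* By spectral truncation and strong convergence, we may assume that the $L_j$ are bounded. Let $A(s)=-\frac h2L_j\geq0$ for $j-1<s<j$. On $[0,m]$, solve
$$y'=-\lambda Ay,\qquad z'=-Az,\qquad y(0)=z(0)=x.$$
Put $\xi=(\int_0^m\langle Ay,y\rangle)^{1/2}$ and $\zeta=(\int_0^m\langle Az,z\rangle)^{1/2}$. Since $\langle S(h)x,x\rangle=\|z(m)\|^2$, and likewise for $y$,
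$$\langle(I-S(h))x,x\rangle=2\zeta^2,\qquad\langle(I-S(\lambda h))x,x\rangle=2\lambda\xi^2 .$$
The Cauchy–Schwarz inequality gives
$$0\le\tfrac12\|y(m)-z(m)\|^2=-\operatorname{Re}\int_0^m\langle A(\lambda y-z),y-z\rangle\le-(\lambda\xi-\zeta)(\xi-\zeta).$$
If $\xi>\zeta$, the right side is negative. Hence $\xi\le\zeta$. ∎

We have $0\le S(h)\le I$. Put $B_n=n(I-S(\tau/n))$, so that $0\le B_n\le nI$ and $P_n=(I-B_n/n)^n$. By Lemma 4, $B_n\le B_{n'}$ for $n\le n'$.

The function $g(y)=1-(1+y)^{-1}$ is operator monotone. For $0\le y\le n$,
$$g(y)\le1-(1-y/n)^n\le\min(1,y)\le2g(y).$$
Consequently
$$I-P_n\le2g(B_n)\le2g(B_{n'})\le2(I-P_{n'})\qquad(n\le n').$$
Since $0\le P_n\le I$, the self-adjoint operator (2) satisfies
$$I-R=\sum_ic_i(I-P_{n_i})\ge(c_r-2c_-)(I-P_{n_r}),\qquad R\ge-c_-I .$$
So $\|R\|\le1$ whenever $c_-\le\min(1,c_r/2)$.

For $n_i=2^i$ the weights are
$$c_{r-l}=\prod_{j=1}^{r-l}(1-4^{-j})^{-1}\prod_{j=1}^{l}(1-4^j)^{-1}.$$
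Hence $c_r\le(1-\sum_{j\geq1}4^{-j})^{-1}=3/2$ and $|c_{r-l}|\le3^{-l}c_r$. Therefore
$$c_-\le c_r/2\le3/4,\qquad\tilde c=1+2c_-\le5/2. \tag{14}$$
This proves Theorem 3. ∎

## 6. Proof of Theorem 4

For a contraction $V$ on $H$, put $|u|_V=(\|u\|^2-\|Vu\|^2)^{1/2}$. This is a seminorm bounded by $\|u\|$, and
$$2\operatorname{Re}\langle u-Vu,u\rangle=|u|_V^2+\|u-Vu\|^2. \tag{15}$$

**Step 1: one exponential.** Let $V=e^{-tA}$ with $A=-L_j$. We claim that
$$|\langle u-Vu,v\rangle|\le\Lambda\,|u|_V|v|_V. \tag{16}$$
Inequalities of this kind go back to Arlinskii [16]. We include a proof.

Let $\mathfrak a$ be the closed form of $A$, and put $K=1+\tan\alpha$. Its domain contains $D(A)$ and $D(A^*)$, and
$$|\mathfrak a(x,y)|^2\le K^2\operatorname{Re}\mathfrak a(x,x)\operatorname{Re}\mathfrak a(y,y)$$
by [13, Ch. VI]. For $u\in D(A)$ and $v\in D(A^*)$,
$$\langle u-Vu,v\rangle=\int_0^t\mathfrak a\big(e^{-sA/2}u,\,e^{-sA^*/2}v\big)\,ds .$$
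With $x=e^{-sA/2}u$ we have $\operatorname{Re}\mathfrak a(x,x)=-\frac d{ds}\|x\|^2$, and likewise for $A^*$. Cauchy–Schwarz and density give
$$|\langle u-Vu,v\rangle|\le K|u|_V|v|_{V^*}\qquad(u,v\in H).$$
By (15) for $V^*$, it follows that $|v|_{V^*}^2\le2K|v|_V|v|_{V^*}$. Hence $|v|_{V^*}\le2K|v|_V$, which proves (16).

**Step 2: products.** Let $V=V_\ell\cdots V_1$ be a product of such exponentials, and put $[v]_V^2=\sum_\nu|v|_{V_\nu}^2$. With $u_\nu=V_\nu\cdots V_1u$ we have $|u|_V^2=\sum_\nu|u_{\nu-1}|_{V_\nu}^2$. Summing (16) gives
$$|\langle u-u_\nu,v\rangle|\le\Lambda\,|u|_V[v]_V\qquad(0\le\nu\le\ell). \tag{17}$$
Take $u=v$ and $\nu=\ell$, and use (15). This gives
$$|v|_V\le2\Lambda[v]_V,\qquad\|v-Vv\|\le\Lambda[v]_V. \tag{18}$$

Now put $Y_j=e^{\tau L_j/(2n)}$, $S=Y_1\cdots Y_mY_m\cdots Y_1$ and $P=P_n=S^n$. Then $[v]_P^2=2n\sum_j|v|_{Y_j}^2$.

Let $W$ come from a word with at most $2n$ exponentials of each $L_j$. For a factor $V_\nu=e^{s\tau L_j}$ of $W$, put $q=\lceil2ns\rceil$. By (18),
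$$|v|_{V_\nu}^2\le|v|_{Y_j^q}^2\le4\Lambda^2q\,|v|_{Y_j}^2.$$
For each $j$, these integers $q$ add up to at most $4n$. Hence
$$[v]_W\le3\Lambda[v]_P. \tag{19}$$

**Step 3: a comparison vector.** We show that for every $u$ there is a $v$ with
$$D:=\|u-v\|+[v]_P\le3m\Lambda^2|u|_P. \tag{20}$$
Since $|u|_P^2=\sum_{i=0}^{n-1}|S^iu|_S^2$, some $v=S^iu$ satisfies $n|v|_S^2\le|u|_P^2$.

Put $v_j=Y_j\cdots Y_1v$ and $\delta_j=|v_{j-1}|_{Y_j}$. Then $\sum_j\delta_j^2\le|v|_S^2$, and $\|v_j-v_{j-1}\|\le\Lambda\delta_j$ by (18). So
$$|v|_{Y_j}\le\delta_j+\|v-v_{j-1}\|\le\Lambda\sqrt m\,|v|_S,$$
and therefore $[v]_P\le\sqrt2\,m\Lambda|u|_P$. By (17),
$$\|u-v\|^2=\|u\|^2-\|v\|^2-2\operatorname{Re}\langle u-v,v\rangle\le|u|_P^2+2\Lambda|u|_P[v]_P .$$
Thus $D\le|u|_P+(1+\Lambda)[v]_P$. Since $\Lambda\ge2$, this gives (20).

**Step 4: a disc of contractions.** By (18) and (19),
$$|u|_W\le\|u-v\|+|v|_W\le6\Lambda^2D,$$
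$$\|u-Wu\|\le2\|u-v\|+\|v-Wv\|\le3\Lambda^2D .$$
By (17),
$$|\langle u-Wu,u\rangle|\le\|u-Wu\|\,\|u-v\|+\Lambda|u|_W[v]_W\le18\Lambda^4D^2 .$$
These bounds also hold for $W=P$. Hence $Z=W-P$ satisfies $\|Zu\|\le6\Lambda^2D$ and
$$|\langle Zu,Pu\rangle|\le|\langle Zu,u\rangle|+\|Zu\|\,\|u-Pu\|\le54\Lambda^4D^2 .$$
Using (20), for every $z\in\mathbb C$ we obtain
$$\|(P+zZ)u\|^2\le\|u\|^2-\Big(1-(972|z|+324|z|^2)\,m^2\Lambda^8\Big)|u|_P^2 .$$
So $P+zZ$ is a contraction on $H$ for all complex $z$ with $|z|\le\varepsilon_2$.

**Step 5: passage to $L^p$.** On the strip $0\le\operatorname{Re}\zeta\le1$, put $z(\zeta)=-\varepsilon_2\tan^2(\pi\zeta/4)$. This function is holomorphic and satisfies $|z(\zeta)|\le\varepsilon_2$.

On the line $\operatorname{Re}\zeta=1$, the operator $P+z(\zeta)Z$ is an $L^2$ contraction by Step 4. On the line $\zeta=iy$, we have $z=\varepsilon_2\tanh^2(\pi y/4)\in[0,1]$. There $P+zZ$ is a convex combination of $P$ and $W$, so it is contractive in $L^1$ and $L^\infty$.

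Apply Stein's interpolation theorem [14] at $\zeta=2/\max(p,p')$. It shows that
$$P-\varepsilon_pZ=(1+\varepsilon_p)P-\varepsilon_pW$$
is a contraction on $L^p$.

**Step 6: conclusion.** With $\varepsilon=\varepsilon_p$,
$$R=\sum_{c_i<0}\frac{|c_i|}{\varepsilon}\big((1+\varepsilon)P-\varepsilon W_i\big)+\sum_{c_i>0}c_iW_i+\Big(c-\frac{1+\varepsilon}{\varepsilon}\,c_-\Big)P .$$
The coefficients add up to $1$, and they are nonnegative if $c_-\le c\varepsilon/2$. So $R$ is a convex combination of contractions.

For the stated step numbers, $c_r\ge1$. For $i<r$, the weight $c_i$ is a Romberg weight multiplied by $n_i^2/(n_i^2-n_r^2)$. By (14), $c_-\le\frac52(Q^2-1)^{-1}\le\varepsilon_p/2$. ∎

## 7. Proof of Theorem 5

Encode the product $W_i$ by a step function $F_i:[0,2]\to\{\pm1\}$. It equals $+1$ while $L_1$ acts and $-1$ while $L_2$ acts.

**Part (a).** Take $\tau=1$ and the matrices
$$L_1=-(z\Pi+i\epsilon J),\qquad L_2=-(z\Pi-i\epsilon J),\qquad\Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
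The product encoded by $F$ is the propagator of $y'=-(z\Pi+i\epsilon F(s)J)y$ over $[0,2]$. The Dyson series gives
$$R(z,\epsilon)=\begin{pmatrix}1-\epsilon^2\phi(z)+O(\epsilon^4)&-i\epsilon\gamma(z)+O(\epsilon^3)\\-i\epsilon\beta(z)+O(\epsilon^3)&e^{-2z}+O(\epsilon^2)\end{pmatrix},$$
where
$$\phi(z)=\sum_lc_l\iint_{0<s<t<2}F_l(s)F_l(t)e^{-z(t-s)}\,ds\,dt,$$
$$\beta(z)=\sum_lc_l\int_0^2F_l(s)e^{-z(2-s)}ds,\qquad\gamma(z)=\sum_lc_l\int_0^2F_l(s)e^{-zs}ds .$$
For fixed $z$ with $\operatorname{Re}z>0$, the matrix $R(z,\epsilon)$ therefore has an eigenvalue
$$1-\epsilon^2\psi(z)+o(\epsilon^2),\qquad\psi=\phi+\frac{\beta\gamma}{1-e^{-2z}} .$$

The exact propagator $e^{L_1+L_2}=\operatorname{diag}(1,e^{-2z})$ does not depend on $\epsilon$. Since the order is at least three, $R(z,\epsilon)$ agrees with it through total degree three in $(z,\epsilon)$. Hence $\phi=O(z^2)$ and $\beta,\gamma=O(z^3)$. So $\psi$ is holomorphic near $0$, and $\psi=O(z^2)$.

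As $z\to+\infty$, we have $z\phi(z)\to\sum_l c_l\int_0^2F_l^2=2$ and $\beta\gamma=O(z^{-2})$. So $\psi\not\equiv0$, and $\psi(z)\sim c'z^q$ at $0$ for some $c'\neq0$ and $q\ge2$.

On the open right half-plane, the argument of $c'z^q$ covers an open interval of length at least $2\pi$. Hence $\operatorname{Re}\psi(z_0)<0$ for some $z_0$ with $\operatorname{Re}z_0>0$. Fix a small real $\epsilon\ne0$. Then $R(z_0,\epsilon)$ has spectral radius greater than $1$.

We now move $z_0$ to the imaginary axis. For $\operatorname{Re}z\ge0$, every $W_l$ is a contraction. So $\operatorname{tr}R(z,\epsilon)^n$ is bounded and holomorphic there.

Suppose that the spectral radius were at most $1$ on the whole imaginary axis. The Phragmén–Lindelöf principle would then give $|\operatorname{tr}R(z_0,\epsilon)^n|\le2$ for all $n$. This is impossible, because $\limsup_n|\operatorname{tr}R^n|^{1/n}$ equals the spectral radius.

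So $R(i\omega,\epsilon)$ has spectral radius greater than $1$ for some real $\omega$. Put $M_1=\omega\Pi+\epsilon J$ and $M_2=\omega\Pi-\epsilon J$.

Consider the Fourier mode $e^{i\xi(x+y)}$ with $\xi=\lfloor1/\tau\rfloor$. On this mode, the method applied to $u_t+M_1u_x+M_2u_y=0$ acts by the matrix $R(i\omega\tau\xi,\epsilon\tau\xi)$. As $\tau\to0$, this matrix tends to $R(i\omega,\epsilon)$. Continuity of the spectral radius proves (a).

**Part (b).** Merge adjacent exponentials of the same operator, and collect equal products. Let $\hat c$ be the resulting sum of absolute weights. By (a), some weight is negative, so $\hat c>1$.

Fix $n$ and expand $R(1)^n=\sum_wc_wW_w$ over alternating words. Different sequences of $n$ step functions have different concatenations on $[0,2n]$. So no terms cancel, and $\sum_w|c_w|=\hat c^{\,n}$.

Let $G_1,G_2$ be copies of $(\mathbb Z/2)^M$, and let $G=G_1*G_2$ be their free product. Let $\mu_{j,s}$ be the probability measure on $G_j$ whose coordinates are independent and equal to $1$ with probability $\pi(s)=(1-e^{-2s})/2$. Convolution with $\mu_{j,s}$ defines a symmetric Markov semigroup $e^{sL_j}$ on $G$.

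The operator $W_w$ is convolution with the law $\mu_w$ of $g_\ell\cdots g_1$, where the $g_\nu$ are independent with laws $\mu_{j_\nu,s_\nu}$. Let $\Omega_w$ be the set of elements with normal form $g_\ell\cdots g_1$ in which each $g_\nu\in G_{j_\nu}$ has a proportion of ones within $\eta$ of $\pi(s_\nu)$.

Normal forms in $G$ are unique, and $\pi$ is injective and positive on $(0,\infty)$. So the sets $\Omega_w$ are pairwise disjoint for a small $\eta>0$ that does not depend on $M$. By the law of large numbers, $\mu_w(\Omega_w)\to1$ as $M\to\infty$. Therefore
$$\|R(1)^n\|_{\ell^1\to\ell^1}=\|R(1)^n\|_{\ell^\infty\to\ell^\infty}=\Big\|\sum_wc_w\mu_w\Big\|_{\ell^1}\longrightarrow\hat c^{\,n}.$$

For each $n$, choose $M$ so that this norm is at least $\hat c^{\,n}/2$, and multiply both generators by $n$. The disjoint union of these examples over all $n$ proves (b). ∎

## References

1. X. Duan, C. Quan, J. Yang, Z. Zhu, *Stability and convergence of multi-product expansion splitting methods with negative weights for semilinear parabolic equations*, arXiv:2505.12481.
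2. M. De Leo, D. Rial, C. Sánchez de la Vega, *High-order time-splitting methods for irreversible equations*, IMA J. Numer. Anal. 36 (2016); arXiv:1310.3664.
3. S. Descombes, *Convergence of a splitting method of high order for reaction-diffusion systems*, Math. Comp. 70 (2001), 1481–1501.
4. B. O. Dia, M. Schatzman, *Commutateurs de certains semi-groupes holomorphes et applications aux directions alternées*, RAIRO Modél. Math. Anal. Numér. 30 (1996), 343–383.
5. Q. Sheng, IMA J. Numer. Anal. 9 (1989), 199–212; M. Suzuki, J. Math. Phys. 32 (1991), 400–407.
6. W. Hundsdorfer, J. Verwer, *Numerical Solution of Time-Dependent Advection-Diffusion-Reaction Equations*, Springer, 2003.
7. M. Ribot, M. Schatzman, *Stability, convergence and order of the extrapolations of the residual smoothing scheme in energy norm*, Confluentes Math. 3 (2011), 495–521.
8. E. Bronasco, M. Thalhammer, *Convergence analysis of generalized modified splitting methods using multi-index series*, arXiv:2608.16356.
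9. S. A. Chin, J. Geiser, *Multi-product operator splitting as a general method of solving autonomous and non-autonomous equations*, arXiv:1005.2201.
10. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge Univ. Press, 1990.
11. A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.
12. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
13. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
14. E. M. Stein, *Interpolation of linear operators*, Trans. Amer. Math. Soc. 83 (1956), 482–492.
15. V. Cachia, V. A. Zagrebnov, *Operator-norm convergence of the Trotter product formula for holomorphic semigroups*, J. Operator Theory 46 (2001), 199–213.
16. Yu. M. Arlinskii, *A class of contractions in Hilbert space*, Ukrainian Math. J. 39 (1987).
17. V. Bally, L. Caramellino, *On the distances between probability density functions*, Electron. J. Probab. 19 (2014).
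18. I. Gyöngy, N. Krylov, *An accelerated splitting-up method for parabolic equations*, SIAM J. Math. Anal. 37 (2005).
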